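\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\Mb{\overline{\mathcal M}}
\def\m{\mathfrak m}
\def\red{\mathrm{red}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Slope equalities without Morsification]
{Slope equalities of fibered surfaces without the Morsification conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
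Enokizono obtained a slope equality for fibered surfaces from every effective
divisor of slope at least $4$ on the moduli space of stable curves, assuming the
Morsification conjecture or his Moduli conjecture. We prove unconditional slope
equalities. In large genus $g$, a divisor of arbitrary slope can be enlarged,
raising its slope by at most $O((\log g)^{-2})$, so that all its Horikawa indices
are non-negative. It follows that fibered surfaces with general moduli and
arbitrary singular fibers have slope at least $12-O((\log g)^{-2})$, and the order
of the error is optimal. For divisors of slope at least $11/2$, in any genus, no
enlargement is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Slope inequalities and divisors on the moduli stack}
We work over $\C$. Let $f\colon S\to B$ be a relatively minimal fibered surface of
genus $g\ge3$, and put $\chi_f=\deg f_*\omega_f$. The slope $K_f^2/\chi_f$ is at
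most $12$, and a basic problem in the geography of surfaces is to bound it from
below in terms of the general fiber.

Let $D$ be an effective $\Q$-divisor on $\Mb_g$ containing no boundary divisor, and
write
\[
D\sim_\Q a\lambda-\sum_i b_i\delta_i,\qquad b=\min_i b_i .
\]
We say that $D$ has \emph{finite slope} if $b>0$, and then put $s_D=a/b$. A
fibration is \emph{$D$-general} if its general fiber lies outside $D$. A semistable
$D$-general fibration satisfies $K_f^2\ge(12-s_D)\chi_f$. For an arbitrary
$D$-general fibration there is an identity
\begin{equation}\label{slopeeq}
K_f^2=(12-s_D)\chi_f+\sum_{p\in B}H_D(f^{-1}(p)),
\end{equation}
where the local term $H_D$ is the \emph{Horikawa index}. The identity is called a
\emph{slope equality} when all the local terms are non-negative. Their sign cannot
be read off from the semistable reduction alone.

Slope equalities go back to Horikawa \cite{Hor} and Reid \cite{Rei} in genus $2$
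and $3$; see the survey \cite{AsKo}. Konno \cite{Kon} proved one with coefficient
$6(g-1)/(g+1)$ for general fibrations of odd genus. The main theorem of Enokizono
\cite[Theorem~1.6]{Eno} states that $H_D(F)\ge0$ if $s_D\ge4$, provided that the
fiber $F$ satisfies the Morsification conjecture of Xiao and Reid, or that his
Moduli conjecture holds. Thus the coefficient in his slope equality is at most $8$.
The unconditional coefficients that we know of in the literature are below $6$.

\subsection{Slope equalities for divisors of arbitrary slope}
Our main theorem uses neither conjecture and puts no lower bound on $s_D$. In
exchange, a multiple of one fixed divisor is added to $D$.

\begin{theorem}[Slope equality]\label{main}
There are absolute constants $g_0,c_0$, and for each $g\ge g_0$ an effective
$\Q$-divisor $A_g$ on $\Mb_g$ containing no boundary divisor, with the following
property. For every divisor $D$ of finite slope there is a rational number
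$\varepsilon>0$ such that $D'=D+\varepsilon A_g$ satisfies
\[
s_{D'}\le s_D+\frac{c_0}{(\log g)^2}
\]
and $H_{D'}(F)\ge0$ for every relatively minimal $D'$-general fiber germ $F$.
Hence every relatively minimal $D'$-general fibered surface satisfies
\[
K_f^2=(12-s_{D'})\chi_f+\sum_{p\in B}H_{D'}(f^{-1}(p))\ge(12-s_{D'})\chi_f .
\]
\end{theorem}

Let $s_g$ be the infimum of the slopes $s_D$. Bakker and Grushevsky
\cite[Theorem~1.1]{BaGr} recently proved that $s_g(\log g)^2$ lies between two
positive absolute constants. Their theorem gives a slope inequality for semistable
fibrations. Theorem~\ref{main} extends it to all fibrations.

\begin{corollary}\label{twelve}
There are absolute constants $c,c'>0$ such that the following hold for $g\ge g_0$.

\smallskip\noindent
$(1)$ There is a divisor $D_g$ on $\Mb_g$ such that every relatively minimal
$D_g$-general fibered surface satisfies the slope equality for $D_g$, and
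\[
K_f^2\ge\Bigl(12-\frac{c}{(\log g)^2}\Bigr)\chi_f .
\]

\noindent
$(2)$ For every proper closed subset $W\subset\mathcal M_g$ there is a relatively
minimal fibered surface with general fiber outside $W$ and
$K_f^2<(12-c'(\log g)^{-2})\chi_f$.
\end{corollary}

\subsection{The Horikawa index of a given divisor}
When $s_D$ is not too small, we remove the conjectures from Enokizono's theorem
without changing $D$.

\begin{theorem}\label{given}
Let $g\ge3$ and let $D$ be a divisor of finite slope on $\Mb_g$. Assume one of the
following:
\begin{itemize}
\item[(i)] $s_D\ge 11/2$;
\item[(ii)] $s_D\ge\frac{16}{3}+\frac{8}{3(g-1)}$, and $b_i\ge\frac43b$ for all
$i\ge1$.
\end{itemize}
Then $H_D(F)\ge0$ for every relatively minimal $D$-general fiber germ $F$.
\end{theorem}

In particular, the slope equalities stated conditionally in \cite{Eno} for the
Brill--Noether, Gieseker--Petri and K3 divisors are all true. We do not decide
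whether $H_D\ge0$ holds for the divisors not covered by Theorem~\ref{given}. For
those we have only Theorem~\ref{main} and Corollary~\ref{anyD}.

\subsection{Methods}
Theorem~\ref{given} rests on the observation that a fiber need not be split
completely. A fiber with negative index that is minimal in a suitable sense has
normal crossings, and its critical scheme has holomorphic Euler characteristic at
most $1$. This contradicts the formulas of Tan and Lu--Tan for the Chern invariants
\cite{Tan,LuTa}. We use a local regluing in the spirit of Takamura \cite{Tak}, and
the standard comparison of parameters with obstructions.

For Theorem~\ref{main}, note that the stable reduction of a non-semistable fiber
carries a non-trivial automorphism. We construct a divisor in the class
$\kappa=12\lambda-\delta$ that vanishes to high weighted order along all loci of
stable curves with automorphisms. Producing forms by counting vanishing conditions
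is the method of Tai \cite{Tai}. Bakker and Grushevsky \cite{BaGr} applied it to
the boundary of $\Mb_g$, using Mirzakhani's estimates of Weil--Petersson volumes.
Our contribution is a count that is uniform over all twisted sectors of $\Mb_g$, of
any codimension and any order. For the description of twisted sectors by cyclic
covers compare \cite{Pag}, and for their eigenvalues compare \cite{HaMu,Far}.

\subsection{Structure of the paper}
Section~\ref{sec:local} recalls the local invariants of fiber germs.
Section~\ref{sec:split} constructs splitting deformations and proves
Theorem~\ref{given}. Section~\ref{sec:sectors}, which is independent of
Section~\ref{sec:split}, contains the count on twisted sectors. In
Section~\ref{sec:slope} we prove Theorem~\ref{main} and the applications.

\section{Local invariants}\label{sec:local}

A \emph{fiber germ} is a proper holomorphic map $f\colon S\to\Delta$ from a smooth
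surface to a small disc with coordinate $t$, whose fibers over $t\ne0$ are smooth
connected curves of genus $g\ge3$. It is always assumed relatively minimal. We
regard $f$ as a function on $S$, and denote the germ also by $F=f^{-1}(0)$. The
integer $e(F)=\chi_{\mathrm{top}}(F)-2+2g$ is positive if $F$ is singular, and zero
otherwise.

\subsection{Chern invariants and the Horikawa index}
Let $f'\colon S'\to\Delta'$ be the stable reduction given by a base change
$t=\tau^n$, and let $\rho\colon\Delta'\to\Mb_g$ be its moduli map. For an effective
$\Q$-divisor $E$ on $\Mb_g$ put $\nu_F(E)=\frac1n\ord_0\rho^*E$. The sheaf
$f'_*\omega_{f'}$ is a subsheaf of the pullback of $f_*\omega_f$, and $\chi_F$ is
its colength divided by $n$. Put
\[
c_2(F)=e(F)-\nu_F(\delta),\qquad c_1^2(F)=12\chi_F-c_2(F).
\]
These three invariants are non-negative, and each vanishes exactly when $F$ is
semistable \cite{Tan}. In particular $c_2(F)\le12\chi_F$.

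For $D$ of finite slope, consider the effective divisor
$D^+=D+\sum_i(b_i-b)\delta_i$. By \cite[Proposition~5.13]{Eno}, the Horikawa index
of a $D$-general germ is
\begin{equation}\label{Hformula}
H_D(F)=\frac1b\,\nu_F(D^+)+s_D\chi_F-c_2(F).
\end{equation}
This may be taken as the definition. It is unchanged when $D$ is rescaled, and it
is non-negative when $F$ is semistable.

After rescaling, $D+\sum b_i\delta_i$ is the divisor of a section $\varphi$ of
$\lambda^{\otimes a}$. This section induces a section of
$(\det f_*\omega_f)^{\otimes a}$, whose order at $0$ we denote by $\ord_F\varphi$.
Then \eqref{Hformula} reads
\[
H_D(F)=\frac1b\ord_F\varphi-e(F).
\]
Summing over the fibers of a fibered surface and using Noether's formula gives
\eqref{slopeeq}.

A \emph{splitting family} of $F$ is a deformation $f_s\colon S_s\to\Delta$ of
$f=f_0$, proper over a neighborhood of $(t,s)=(0,0)$. For small $s$ the fibration
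$f_s$ is again relatively minimal and $D$-general, and
\begin{equation}\label{additive}
e(F)=\sum_t e(f_s^{-1}(t)),\qquad H_D(F)=\sum_tH_D(f_s^{-1}(t));
\end{equation}
compare \cite[Lemma~5.5]{Eno}. Indeed, $\chi_{\mathrm{top}}(S_s)$ is constant, and
so is the intersection number of the divisor of $\varphi$ in the $(t,s)$-plane with
the line $s=\mathrm{const}$.

\subsection{Fibers with normal crossings}

\begin{definition}
A fiber $F=\sum m_iC_i$ is \emph{simple} if $F_\red$ has simple normal crossings
and $m_i\ne m_j$ whenever two distinct components $C_i$ and $C_j$ meet.

A \emph{twig} of such a fiber is a maximal chain $C_1,\dots,C_l$ of rational
components such that $C_1$ contains one node of $F_\red$ and each of the others
contains two. The $l$ nodes on this chain are called \emph{twig nodes}.
\end{definition}

A twig is attached to a component $C_{l+1}$ lying in no twig. Since $C_i^2\le-2$
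for $i\le l$, the relations $F\cdot C_i=0$ give
\begin{equation}\label{twig}
2m_1\le m_2<m_3<\dots<m_{l+1}.
\end{equation}
For a node $p$ whose branches have multiplicities $m\neq m'$, put
\[
x_p=\frac{(m-m')^2}{mm'},\qquad y_p=\frac{\gcd(m,m')^2}{mm'}.
\]
Then $y_p\le x_p$ and $y_p\le\frac12$. Let $\mu$ be the number of nodes, and put
\[
N=g-p_a(F_\red),\qquad X=-F_\red^2=\sum_p x_p .
\]
Let $\beta^-$ be the sum of the $y_p$ over the twig nodes, and $\beta^+$ the sum
over the other nodes. The formulas of \cite{Tan} and \cite[\S3.3]{LuTa} become
\begin{equation}\label{chern}
c_2(F)=2N+\mu-\beta^+,\qquad 12\chi_F=6N+\mu-X-\beta^+-\beta^- .
\end{equation}

For any fiber germ, the \emph{critical scheme} $\Sigma$ is defined by
$\O_\Sigma=\operatorname{Coker}(df\colon T_S\to\O_S)$. We put
$\zeta(F)=\chi(\O_\Sigma)$.

\begin{lemma}\label{zeta}
If $F$ is simple, then $\zeta(F)=\mu+X-N$.
\end{lemma}

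\begin{proof}
Put $E=F-F_\red$. The ideal of $\Sigma$ is the product of $\O_S(-E)$ and the ideal
of the nodes, so $\zeta(F)=\chi(\O_E)+\mu$. We have $E^2=-X$ and
$K_S\cdot E=2N-X$. Hence $\chi(\O_E)=-\frac12E\cdot(E+K_S)=X-N$.
\end{proof}

\section{Splitting deformations}\label{sec:split}

\subsection{Two constructions}

\begin{lemma}\label{reglue}
Every fiber germ $F$ has a splitting family with the following property for small
$s\ne0$. If $F$ is reduced, all fibers of $f_s$ are semistable. If $F$ is not
reduced, $f_s^{-1}(0)$ is simple and not reduced.
\end{lemma}

\begin{proof}
Suppose that $F$ is not reduced. Around each singular point of $F_\red$ take a
small Milnor ball, with coordinates $x,y$ such that $x=0$ is not a branch of $F$.
Grouping the branches by multiplicity, write $f=\prod_nh_n^n$, where the $h_n$ are
reduced, pairwise coprime and vanish at the origin. On the ball put
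\[
f_s=\prod_n(h_n-sc_n)^n
\]
with general constants $c_n$.

For small $s\ne0$ the curves $h_n=sc_n$ are smooth. Two of them meet transversally,
because the discriminant of the finite germ $(h_n,h_{n'})$ is at most a curve. No
three meet, because the image of $(h_n,h_{n'},h_{n''})$ is a surface germ in
$\C^3$.

The curve $F_\red$ meets the boundary sphere in circles. Near a circle on $h_n=0$
we have $\partial_yh_n\ne0$. Thus $\partial_yf_s$ is a unit times
$(h_n-sc_n)^{n-1}$ there, and it divides $\partial_sf_s$. The holomorphic vector
field
\[
\partial_s-\frac{\partial_sf_s}{\partial_yf_s}\,\partial_y
\]
kills $f_s$, so its flow identifies $f_s$ with $f$ near the circles. Use the flow to
glue the families on the balls to the constant family outside them. After shrinking
to a neighborhood of $F$, this is the required family.

If $F$ is reduced, use $f_s=f+s\ell$ on each ball, with $\ell$ a general linear
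form. The same gluing applies, and all critical points of $f_s$ are non-degenerate.
\end{proof}

\begin{lemma}\label{exist}
Suppose that $\zeta(F)\ge2$. Then there are a splitting family, an integer $k\ge1$
and a section $\xi\in H^0(\O_\Sigma)\setminus\C\cdot1$ with the following property.
Near every point of $\Sigma$, in a suitable trivialization of the family of
surfaces,
\begin{equation}\label{leading}
f_s\equiv f+s^k\tilde\xi\pmod{s^{k+1}},
\end{equation}
where $\tilde\xi$ is a local lift of $\xi$.
\end{lemma}

\begin{proof}
\textbf{Step 1.}
The germ is projective over $\Delta$, so we may regard $S$ as a projective scheme
over $R=\C\{t\}$. Consider its flat deformations over $R\otimes A$, for Artin local
$\C$-algebras $A$. Since $f$ is a generically smooth local complete intersection
morphism, the tangent space is $T^1$ and there are functorial obstructions in $T^2$,
where
\[
T^i=\Ext^i(\Omega_{S/R},\O_S)=\mathbb H^i\bigl(S,[T_S\xrightarrow{df}\O_S]\bigr)
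\]
and the complex lies in degrees $0,1$; see \cite[III.2]{Ill}. The kernel of $df$
has no cohomology in degree $\ge2$. Hence $T^1\to H^0(\O_\Sigma)$ is surjective and
$T^2\cong H^1(\O_\Sigma)$. The first map sends a deformation with local equations
$t=f+\varepsilon\tilde\xi$ to $\xi$.

Choose $W\subset T^1$ mapping isomorphically onto a complement of $\C\cdot1$ in
$H^0(\O_\Sigma)$. By assumption, $\dim W>d:=\dim T^2$.

\smallskip\noindent\textbf{Step 2.}
We follow the construction of a hull in \cite{Sch}. Let $(P,\m)$ be the completed
local ring of $W$ at $0$. Put $J_1=\m^2$, and take the tautological deformation over
$P/J_1$. Given a deformation over $P/J_n$, represent the obstruction to lifting it
to $P/\m J_n$ by a $d$-tuple $p^{(n)}$ of elements of $J_n$. Put
$J_{n+1}=\m J_n+(p^{(n)})$, and choose a lifting to $P/J_{n+1}$.

Functoriality gives $p^{(n+1)}\equiv p^{(n)}$ modulo $\m J_n$. By induction on $n$,
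\[
J_n=(p^{(l)})+\m^{n+1}\qquad\text{for all }l\ge n .
\]
If $J_n=J_{n+1}$ for some $n$, then $\m^{n+1}\subset(p^{(n+1)})$ by Nakayama's
lemma. This is impossible, since $d<\dim P$. Therefore the quotient
$\varprojlim P/J_n$ of $P$ has positive dimension, and it admits a non-constant
local homomorphism to $\C[[s]]$.

Let $(s^k)$ be the ideal generated by the image of $\m$. The resulting formal
deformation is trivial modulo $s^k$. Modulo $s^{k+1}$ it is given by a non-zero
element of $W$. This yields \eqref{leading}.

\smallskip\noindent\textbf{Step 3.}
Let $U\subset\mathbb A^r$ be a smooth chart at $[F]$ of the algebraic stack of all
curves \cite[Tag 0D5A]{Sta}. The germ $f$ is induced by some $\gamma\in U(R)$. Since
$U$ is smooth over the stack, the formal deformation is induced by a point of
$U(R[[s]])$ of the form
\[
\gamma+s^k\gamma_1+s^{k+1}\Gamma,\qquad \gamma_1\in R^r,\quad\Gamma\in R[[s]]^r .
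\]
The equations of $U$ are analytic equations for $\Gamma$. By Artin's approximation
theorem \cite{Art}, they have a solution in $\C\{t,s\}^r$. This solution defines a
splitting family which agrees with the formal one modulo $s^{k+1}$.
\end{proof}

\subsection{Minimal fibers with negative index}
For $F=\sum m_iC_i$ put $m(F)=\sum m_i$. Consider a splitting family and a
holomorphic function $c(s)$ with $c(0)=0$, and put $F_s=f_s^{-1}(c(s))$. Write the
divisor $f_s=c(s)$ in the total space as $\sum n_j\mathcal C_j$. After a finite base
change in $s$, the curves $\mathcal C_{j,s}$ are reduced and irreducible for
$s\ne0$. Since $F=\sum n_j\mathcal C_{j,0}$, we get
\begin{equation}\label{semicont}
m(F_s)\le m(F),
\end{equation}
with equality only if every $\mathcal C_{j,0}$ is a prime divisor.

\begin{lemma}\label{improve}
Let $F$ be simple with $\zeta(F)\ge2$, and take the family of Lemma~\ref{exist}. For
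small $s\ne0$, either $f_s$ has at least two singular fibers, or its unique singular
fiber $F_s$ satisfies $m(F_s)<m(F)$.
\end{lemma}

\begin{proof}
Suppose not. Then the discriminant is the graph of a holomorphic function $c(s)$,
and equality holds in \eqref{semicont}. The base change in $s$ only replaces $k$ by
a multiple.

The prime divisors $\mathcal C_{j,0}$ are distinct. Indeed, if two of them were
equal to $C$, then $C^2\ge0$, so $C=F_\red$ and $C^2=0$. The components of $F_s$
would then be pairwise disjoint, whereas $F_s$ is connected.

It follows that $\sum\mathcal C_j$ has relative normal crossings over the
$s$-disc. Locally $f_s-c(s)$ is thus a fixed monomial in relative coordinates.
Compare this with \eqref{leading} at a point $p\in\Sigma$. There is a
$\C[s]$-automorphism $\Phi$ of $\O_{S,p}[s]/(s^{k+1})$, equal to the identity modulo
$s$, such that
\[
\Phi(f)+c(s)=f+s^k\tilde\xi .
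\]

Write $c(s)=\sum c_js^j$. Suppose that $\Phi\equiv1+s^jV$ modulo $s^{j+1}$, where
$V$ is a vector field and $j<k$. Then $V(f)+c_j=0$. As $V(f)$ vanishes at $p$, both
terms are zero. We may therefore replace $\Phi$ by $\Phi\circ\exp(-s^jV)$ without
changing $\Phi(f)$. Repeating this, we reach $j=k$, and then $\tilde\xi=V(f)+c_k$.
So $\xi=c_k$ at every point of $\Sigma$, contrary to the choice of $\xi$.
\end{proof}

\begin{proposition}\label{minimal}
Let $D$ have finite slope. If some $D$-general germ has negative Horikawa index,
then there is such a germ $F$ which is simple, is not reduced, and satisfies
$\zeta(F)\le1$.
\end{proposition}

\begin{proof}
Among the germs with $H_D(F)<0$, choose one for which $(e(F),m(F))$ is
lexicographically minimal. By \eqref{additive}, in any splitting family some fiber
of $f_s$ has negative index. This fiber is not semistable. By \eqref{additive} and
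the minimality of $e(F)$, it is the only singular fiber of $f_s$.

Lemma~\ref{reglue} now shows that $F$ is not reduced. Together with
\eqref{semicont}, it allows us to replace $F$ by a simple non-reduced germ which is
again minimal. Lemma~\ref{improve} then gives $\zeta(F)\le1$.
\end{proof}

\subsection{Non-negativity of the Horikawa index}

\begin{proof}[Proof of Theorem~\ref{given}]
Suppose that the theorem fails, and take $F$ as in Proposition~\ref{minimal}. For
each node put
\[
\theta_p=\begin{cases}1+2x_p-4y_p&\text{if $p$ is a twig node,}\\
1+2x_p+5y_p&\text{otherwise,}\end{cases}
\]
and let $\Theta=\sum\theta_p$. From $y_p\le\min\{x_p,\frac12\}$ we get
\begin{equation}\label{theta}
\theta_p\ge0,\qquad\theta_p\ge x_p+y_p-1 .
\end{equation}
By \eqref{chern} and Lemma~\ref{zeta}, $48\chi_F-9c_2(F)=\Theta-6\zeta(F)$. Hence
\begin{equation}\label{key}
H_D(F)=\frac1b\,\nu_F(D^+)+\Bigl(s_D-\frac{16}3\Bigr)\chi_F+\frac{\Theta-6\zeta(F)}9 .
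\end{equation}
Since $H_D(F)<0$ and $s_D>16/3$, we must have $\zeta(F)=1$ and $\Theta<6$.

\smallskip\noindent
\textbf{Case 1: some component $C$ of multiplicity one lies in no twig.}
By \eqref{twig}, no twig is attached to $C$. A node $p$ joining $C$ to a component
of multiplicity $m$ has
\[
\theta_p=1+\frac{2(m-1)^2+5}{m}.
\]
This equals $9/2$ for $m=2$ and $16/3$ for $m=3$, and exceeds $6$ for $m\ge4$. So
$C$ contains exactly one node $p$, we have $m\in\{2,3\}$, and
\begin{equation}\label{deficit}
\frac{6-\Theta}{9}\le\frac1{3m}\le\frac16 .
\end{equation}
As $X$ is a positive integer and $x_p$ is not an integer, $\mu\ge2$. Also
$N=\mu+X-1$, because $\zeta(F)=1$. Therefore
\[
12\chi_F=7\mu+5X-\beta^+-\beta^--6\ge7\mu+4X-6\ge12 .
\]
Under (i), \eqref{key} and \eqref{deficit} now give $H_D(F)\ge0$, a contradiction.

Assume (ii). The genus $i$ of $C$ is positive because $C$ is not in a twig, and
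$i<g$ because $N>0$. Near $p$ we have $t=xy^m$. After the base change $t=\tau^n$,
with $n$ sufficiently divisible, the normalization has local equation
$x'y=\tau^{n/m}$. Hence $\nu_F(\delta_j)\ge1/m$ for $j=\min\{i,g-i\}$. Thus
$\frac1b\nu_F(D^+)\ge\frac1{3m}$, and again $H_D(F)\ge0$.

\smallskip\noindent
\textbf{Case 2: all components outside the twigs have multiplicity at least two.}
We first show that $N\ge(g-1)/2$. This is clear if $p_a(F_\red)=0$, so assume
otherwise. Let $n_i$ be the number of nodes on $C_i$, and put
$k_i=2g(C_i)-2+n_i=(K_S+F_\red)\cdot C_i$. Then
\[
4N-(2g-2)=\sum_i(m_i-2)k_i .
\]
Group each component $C_i$ outside the twigs with the $r_i$ twigs attached to it.
On a twig, the number $k_j$ is $-1$ at the free end and $0$ elsewhere. By
\eqref{twig}, the group contributes at least $(m_i-2)(k_i-r_i/2)$. The inequality
$k_i\ge r_i/2$ fails only if $C_i$ is rational and $n_i=r_i=3$, which would give
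$p_a(F_\red)=0$. This proves the claim.

By \eqref{chern} and \eqref{theta}, $12\chi_F\ge6N-\Theta\ge N(6-\Theta)$. So
\eqref{key} gives
\[
0>H_D(F)\ge(6-\Theta)\Bigl(\Bigl(s_D-\frac{16}3\Bigr)\frac N{12}-\frac19\Bigr),
\]
that is,
\begin{equation}\label{small}
s_D<\frac{16}3+\frac4{3N}\le\frac{16}3+\frac8{3(g-1)} .
\end{equation}
This contradicts (ii).

Under (i), \eqref{small} forces $N\le7$, and so $g\le15$. For $g=3$ we have
$s_D\ge9$. For $4\le g\le15$ we have $s_D\ge13/2$, since a divisor of smaller slope
would make the uniruled variety $\overline M_g$ of general type; see \cite{CFM} and
the references there. Both bounds contradict \eqref{small}.
\end{proof}

\begin{remark}
Proposition~\ref{minimal} alone cannot take us below $16/3$. Let $h$ be even, and
let $F=2C+E_1+\dots+E_h$, where $C$ has genus $h$ and the $E_i$ are $(-2)$-curves.
This fiber arises from a double cover of $C$ with $h$ branch points. It is simple,
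$\zeta(F)=1$, and
\[
\frac{c_2(F)}{\chi_F}=\frac{16}3+\frac8{3(3h-2)} .
\]
\end{remark}

\section{Twisted sectors of the moduli of curves}\label{sec:sectors}

In this section $g$ is large, and all implied constants in $O(\cdot)$ are absolute.
On $\Mb_{h,n}$ we write $\kappa$ for the pushforward of $c_1(\omega_{\log})^2$ from
the universal curve, where $\omega_{\log}$ is the dualizing sheaf twisted by the
marked points. The class $\kappa$ is ample and additive under gluing, and the
cotangent classes $\psi_i$ are nef \cite{ACG}.

\subsection{Weighted orders}
A \emph{twisted sector} is a connected component $Z$ of the stack of pairs
$(C,\sigma)$, where $C$ is a stable curve of genus $g$ and $\sigma\ne1$ is an
automorphism of $C$. It is smooth, and $Z\to\Mb_g$ is finite and unramified.

On the Kuranishi space of $C$, choose coordinates in which $\sigma$ acts
diagonally. Let $z_1,\dots,z_c$ be the non-invariant ones, with
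\[
\sigma^*z_j=\exp(2\pi\sqrt{-1}\,w_j)z_j,\qquad 0<w_j<1 .
\]
Then $Z$ is locally $z_1=\dots=z_c=0$. Give the monomial $z^\alpha$ the weight
$\sum w_j\alpha_j$. For an effective divisor $E$, expand a local equation in the
$z_j$, with functions on $Z$ as coefficients. Let $\nu_Z(E)$ be the least weight
that occurs.

Every monomial in an eigenfunction with the same character as $z_j$ has weight in
$w_j+\Z_{\ge0}$. Hence $\nu_Z(E)$ does not depend on the coordinates. It is locally
constant on $Z$, and so does not depend on the point. It is additive in $E$, and we
extend it to $\Q$-divisors.

\begin{definition}
Let $(C,\sigma)$ be a general point of $Z$. A component of $C$ is \emph{moved} if
$\sigma$ is not the identity on it. The \emph{size} $u(Z)$ is the degree of
$\omega_C$ on the union of the moved components. Thus $1\le u(Z)\le2g-2$.
\end{definition}

For general $(C,\sigma)$, the stabilizer of each node acts non-trivially on its
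smoothing parameter. Otherwise the orbit of that node could be smoothed inside $Z$.
In particular every node lies on a moved component. A stable $n$-pointed curve of
genus $h$ has $n\le3(2h-2+n)$. So at most $3u(Z)$ branches of nodes lie on moved
components, and $C$ has at most $3u(Z)$ nodes.

\begin{lemma}\label{germsector}
$(1)$ Every twisted sector satisfies $\nu_Z(\delta)\le3u(Z)$.

\noindent
$(2)$ For every non-semistable fiber germ $F$ there is a twisted sector $Z$ such
that $\chi_F\le u(Z)$, and $\nu_F(E)\ge\nu_Z(E)$ for all effective $\Q$-divisors
$E$.
\end{lemma}

\begin{proof}
(1) At a general point of $Z$, the divisor $\delta$ has at most $3u(Z)$ branches.
Each is smooth, and so has weighted order less than $1$.

(2) The Galois action $\tau\mapsto\exp(2\pi\sqrt{-1}/n)\tau$ on the stable
reduction induces an automorphism $\sigma$ of its central fiber $C$. The map $\rho$
to the Kuranishi space is equivariant.

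Take a basis of eigenvectors $\omega_1,\dots,\omega_g$ of $f'_*\omega_{f'}$. The
holomorphic $2$-forms on $S$ are the invariant $2$-forms on $S'$. Since
$dt=n\tau^{n-1}d\tau$, the sheaf $f_*\omega_f$ has an invariant basis
$\tau^{-a_i}\omega_i$ with $0\le a_i<n$. Here $a_i=0$ if $\omega_i$ is invariant.
Thus
\[
\chi_F=\sum_i a_i/n\le\operatorname{rank}\bigl(\sigma^*-1\text{ on }H^0(C,\omega_C)\bigr).
\]
In particular $\sigma\ne1$. Let $Z$ be the sector containing $(C,\sigma)$.

The rank above is constant on $Z$. At a general point, the image of $\sigma^*-1$
vanishes on the unmoved components. So it lies in $H^0(C',\omega_{C'})$, where $C'$
is the union of the moved ones. By stability, the arithmetic genus of each connected
component of $C'$ is at most the degree of $\omega_C$ on it. Hence $\chi_F\le u(Z)$.

Finally, equivariance gives $\ord_0\rho^*z_j\ge nw_j$, and so
$\nu_F(E)\ge\nu_Z(E)$.
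\end{proof}

The rest of this section proves the following theorem.

\begin{theorem}\label{auxiliary}
There is an absolute constant $c_1>0$ with the following property. For large $g$,
put $M=\lfloor c_1(\log g)^2\rfloor$. Then there is an effective $\Q$-divisor
$E\sim_\Q\kappa$ on $\Mb_g$ such that
\[
\nu_Z(E)\ge M\,u(Z)\quad\text{for every twisted sector }Z,
\]
and some boundary divisor has coefficient less than $1$ in $E$.
\end{theorem}

\subsection{The graph of a sector}
Let $(C,\sigma)$ be a general point of $Z$, and put $u=u(Z)$.

A \emph{vertex} $v$ is a $\sigma$-orbit of components of the normalization of $C$.
Let $C_v$ be their disjoint union, marked by the branches of the nodes. Let $N_v$ be
the order of $\sigma$ on $C_v$, and $u_v$ the degree of $\omega_C$ on $C_v$. The
vertex is moved if and only if $N_v\ge2$, and $u$ is the sum of the $u_v$ over the
moved vertices.

The quotient $C_v/\sigma$ is a connected curve, of genus $h_v$ say. The marked
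points of $C_v$ map to $n_v$ points, called the \emph{half-edges} at $v$. There are
$r_v$ further branch points. If their ramification indices are $l_1,\dots,l_{r_v}$,
then
\begin{equation}\label{RH}
\frac{u_v}{N_v}=2h_v-2+n_v+\sum_{i=1}^{r_v}\Bigl(1-\frac1{l_i}\Bigr).
\end{equation}
A positive number of this form is at least $1/42$. Hence
\begin{equation}\label{sizes}
1+h_v+n_v+r_v=O(u_v/N_v),\qquad\sum_{\text{all }v}n_vN_v=O(u).
\end{equation}
For the second estimate, note that the unmoved vertices carry at most $3u$
half-edges in total.

An \emph{edge} $\epsilon$ is an orbit of nodes, of cardinality $d_\epsilon$. It has
two half-edges $\eta,\eta'$, which coincide if a power of $\sigma$ exchanges the
branches of a node. Let $l_\eta$ be the ramification index over $\eta$. Let $v(\eta)$
be the vertex carrying $\eta$, and abbreviate $N_\eta=N_{v(\eta)}$.

Let $Q_v$ be the space of quadratic differentials on $C_v$ with at most simple poles
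at the marked points. The cotangent space $\Omega$ of $\Mb_g$ at $C$ sits in an
equivariant exact sequence
\begin{equation}\label{cotangent}
0\to\bigoplus_{\text{nodes}}T^*_{+}\otimes T^*_{-}\to\Omega\to\bigoplus_vQ_v\to0,
\end{equation}
where $T^*_\pm$ are the cotangent lines to the two branches. Accordingly, we assign
each index $j\in\{1,\dots,c\}$ to an edge or to a moved vertex.

\begin{lemma}\label{weights}
A weight assigned to a vertex $v$ is at least $1/N_v$. A weight assigned to an edge
with half-edges $\eta,\eta'$ is at least $1/(l_\eta N_{\eta'})$. Moreover
\[
c=O(u),\qquad\prod_jw_j^{-1}\le e^{O(u)} .
\]
\end{lemma}

\begin{proof}
The weights at $v$ are multiples of $1/N_v$. A non-zero eigenvector in $Q_v$ has an
invariant zero divisor of degree at most $2u_v$. So every eigenspace has dimension
at most $1+2u_v/N_v=O(u_v/N_v)$. Since $\prod_{i=1}^{N-1}(N/i)\le e^N$, the vertex
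has $O(u_v)$ weights and contributes at most $e^{O(u_v)}$ to the product.

The orbits of branches over $\eta$ and $\eta'$ have the same cardinality
$N_\eta/l_\eta=N_{\eta'}/l_{\eta'}$. Hence $N_\eta$ and $N_{\eta'}$ both divide
$l_\eta N_{\eta'}$, and this power of $\sigma$ acts trivially near the nodes of the
edge. This gives the lower bound.

The weights of the edge are $(\theta+i)/d_\epsilon$ for $0\le i<d_\epsilon$, with
some $0<\theta<1$. They contribute at most
\[
l_\eta N_{\eta'}e^{d_\epsilon}\le\exp(N_\eta+N_{\eta'}+d_\epsilon).
\]
Now use \eqref{sizes} and $\sum d_\epsilon\le3u$.
\end{proof}

\subsection{The number of vanishing conditions}
The components and nodes of $C$ can be labeled after passing to a finite cover of
$Z$. We compute intersection numbers on such a cover and divide by its degree.

Let $\kappa_v$ be the sum of the $\kappa$-classes of the components of $C_v$, so
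that $\kappa|_Z=\sum\kappa_v$. Let $\psi_\eta$ be the cotangent class at a branch
over $\eta$. Define nef classes
\[
R_j=\begin{cases}2\kappa_v/u_v&\text{if $j$ is assigned to the vertex $v$,}\\
\psi_\eta+\psi_{\eta'}&\text{if $j$ is assigned to the edge $\{\eta,\eta'\}$.}\end{cases}
\]
For $x\in\mathbb R_{\ge0}^c$ the class $L_x=\kappa+\sum x_jR_j$ is ample. Fix an
integer $M\ge1$, and put
\[
P_Z=\Bigl\{x\in\mathbb R^c_{\ge0}:\sum w_jx_j\le Mu(Z)\Bigr\},\qquad
I_Z=\int_{P_Z}\Bigl(\int_Z\exp L_x\Bigr)dx .
\]

By \cite{Loo} there is a finite flat morphism $\pi\colon Y\to\Mb_g$ from a smooth
projective variety, invariant under a finite group $G$ such that $Y/G$ is the coarse
moduli space. Let $m$ be sufficiently divisible. Let $\mathcal I_{Z,m}$ be the ideal
of functions of weighted order at least $mMu(Z)$ along every local branch of $Z$.
Let $W_m\subset H^0(Y,m\kappa)$ consist of the sections lying in
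$\mathcal I_{Z,m}\O_Y$ for all $Z$. It is a $G$-invariant subspace.

We use Langer's form of the Le Potier--Simpson bound \cite[Theorem~3.3]{Lan}. Let
$L$ be very ample on a normal projective variety of dimension $d$, and let
$\mathcal E$ be torsion free of rank $r$. If every non-zero subsheaf $\mathcal F$
satisfies $c_1(\mathcal F)\cdot L^{d-1}\le\mu\operatorname{rank}\mathcal F$, where
$\mu\ge0$, then
\begin{equation}\label{langer}
h^0(\mathcal E)\le rL^d\binom{\mu/L^d+\log(r+1)+d}{d}.
\end{equation}

\begin{lemma}\label{conditions}
For fixed $g$ and $M$, and $m\to\infty$, the codimension of $W_m$ in
$H^0(Y,m\kappa)$ is at most $(\deg\pi)\bigl(\sum_ZI_Z+o(1)\bigr)m^{3g-3}$.
\end{lemma}

\begin{proof}
It suffices to count the conditions imposed by one sector $Z$. Let $d=3g-3-c$ be
its dimension and $\mathcal N^*$ its conormal bundle, graded by the weights.

\smallskip\noindent\textbf{Step 1.}
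Order the monomials $z^\alpha$ first by weight and then by degree. This defines a
filtration by ideals which is independent of the coordinates. Its graded pieces are
the parts of $\Sym\mathcal N^*$ of given weight and degree. As $\pi$ is flat, the
number of conditions is at most $h^0(Z_Y,\mathcal E_m)$, where
\[
Z_Y=Z\times_{\Mb_g}Y,\qquad
\mathcal E_m=\O(m\kappa)\otimes(\Sym\mathcal N^*)_{\text{weight}<mMu}.
\]

The projective scheme $Z_Y$ is finite and flat over $Z$, so it has no embedded
points. Let $T_i$ be its irreducible components, with multiplicities $a_i$. Choose
normal finite covers $p_i\colon T_i'\to T_i$, of degree $d_i$, on which components
and nodes are labeled. The sheaf $\O_{Z_Y}$ has a filtration with $a_i$ quotients
that are torsion free of rank one on $T_i$, for each $i$. For such a quotient
$\mathcal G$, the sheaf $\mathcal G^{\oplus d_i}$ embeds in
$p_{i*}\O_{T_i'}(m_0\kappa)$ for a fixed large $m_0$. Hence
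\[
h^0(Z_Y,\mathcal E_m)\le\sum_i\frac{a_i}{d_i}\,h^0\bigl(T_i',\mathcal E_m(m_0\kappa)\bigr).
\]
Since $\sum a_i\deg(T_i/Z)=\deg\pi$, it remains to prove, for $T=T_i'$, that
\begin{equation}\label{onT}
h^0(T,\mathcal E_m(m_0\kappa))\le\deg(T/Z)\,(I_Z+o(1))\,m^{3g-3}.
\end{equation}
For $d=0$ this is a count of lattice points, so assume $d\ge1$.

\smallskip\noindent\textbf{Step 2.}
Consider \eqref{cotangent} in families over $T$. Each eigenbundle of $\mathcal N^*$
has a subbundle which is a sum of line bundles belonging to edges. The quotient
embeds, with the same rank, in a sum of eigenbundles of the vector bundles $Q_v$.
Call these line bundles and eigenbundles \emph{blocks}. The class $R_j$ is the same
for all indices $j$ of a block $\mathcal B$, and we denote it by $R_{\mathcal B}$.

We claim that $\mathcal B^*$ twisted by $R_{\mathcal B}$ is nef on a general
complete intersection curve $B\subset T$. For an edge it has degree zero. For a
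vertex, let $p\colon\mathcal C\to B$ be the family of stable pointed curves given by
one component of $C_v$. Its general fiber is smooth. A line bundle
$\ell\subset p_*\omega_{\log}^{\otimes2}$ gives an effective divisor of class
$2\omega_{\log}-p^*\ell$. Intersecting with the nef class $\omega_{\log}$ gives
\[
\deg\ell\le\frac{2\,\omega_{\log}^2}{\deg\omega_{\log}|_{\text{fiber}}}
=\frac{2\kappa_v\cdot B}{u_v}.
\]
The same holds on every finite cover of $B$, which proves the claim.

\smallskip\noindent\textbf{Step 3.}
The bundle $\mathcal E_m(m_0\kappa)$ has a filtration whose quotients embed, with
the same rank, in the bundles
\[
\mathcal F_k=\O((m+m_0)\kappa)\otimes\bigotimes_{\mathcal B}\Sym^{k_{\mathcal B}}\mathcal B,
\qquad\sum_{\mathcal B}w_{\mathcal B}k_{\mathcal B}<mMu .
\]
The rank of $\mathcal F_k$ is the number of exponents $\alpha\in\Z^c_{\ge0}$ with
block sums $k_{\mathcal B}$. It is bounded by a polynomial in $m$.

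Fix a rational $\varepsilon>0$. Round each $k_{\mathcal B}/m$ up to a multiple
$x_{\mathcal B}$ of $\varepsilon$, and put
$L=\kappa+\sum x_{\mathcal B}R_{\mathcal B}$. As $m$ and $k$ vary, only finitely
many classes $L$ occur. By Step~2, $\mathcal F_k^*$ twisted by $(m+m_0)L$ is nef on
a general complete intersection curve. So every subsheaf of $\mathcal F_k$ has
$L$-slope at most $(m+m_0)L^d$. Applying \eqref{langer} to a very ample multiple of
$L$, we obtain
\[
h^0(T,\mathcal F_k)\le(1+o(1))\operatorname{rank}(\mathcal F_k)\,\frac{m^dL^d}{d!}
\]
uniformly in $k$. The sum over $k$ is a Riemann sum over the points $\alpha/m$ of
$P_Z$. Letting $m\to\infty$ and then $\varepsilon\to0$ gives \eqref{onT}.
\end{proof}

\subsection{Volumes of twisted sectors}
Put $V_{h,n}=\int_{\Mb_{h,n}}\exp\kappa$ and $V_g=V_{g,0}$. The Weil--Petersson
volume is $(2\pi^2)^{3h-3+n}V_{h,n}$. In our normalization, the results of
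Mirzakhani \cite{Mir1}, \cite[\S3]{Mir2} and Mirzakhani--Zograf \cite{MiZo} give
\begin{gather}
\int_{\Mb_{h,n}}\exp\Bigl(\kappa+\sum y_i\psi_i\Bigr)\le
\exp\Bigl(\pi\sum\sqrt{y_i}\Bigr)V_{h,n}\qquad(y_i\ge0),\label{M1}\\
V_{h,n+1}=O\bigl((2h-2+n)V_{h,n}\bigr),\label{M2}\\
V_g\asymp\mathsf B_{2g-2},\qquad \lim_{g\to\infty}V_{g-1,2}/V_g=2\pi^2 .\label{M3}
\end{gather}
The first two hold for all stable $(h,n)$. In the third,
$\mathsf B_k=k!\,k^{-3/2}(\sqrt2/\pi)^k$ for $k\ge1$. We put $\mathsf B_0=1$.
Induction on $n$, using \eqref{M2} and \eqref{M3}, yields
\begin{equation}\label{M4}
V_{h,n}\le e^{O(n+1)}\,\mathsf B_{2h-2+n}.
\end{equation}

On a suitable alteration of $Z$, the covers $C_v\to C_v/\sigma$ extend to families
of admissible covers. They define a generically finite surjective morphism to
$\prod_v\Mb_{h_v,n_v+r_v}$. Let $\bar\kappa_v$ and $\bar\psi_\eta$ be the classes
pulled back from this product, and put
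\[
V(Z)=\int_Z\exp\sum_v\bar\kappa_v .
\]

\begin{lemma}\label{onesector}
We have $I_Z\le\exp\bigl(O(\sqrt M\,u(Z))\bigr)V(Z)$.
\end{lemma}

\begin{proof}
Mark on $C_v$ all points over the $n_v+r_v$ marked points of the quotient. The
classes $\kappa$ and $\psi_\eta$ then become $N_v\bar\kappa_v$ and
$\bar\psi_\eta/l_\eta$. The comparison formulas for forgetting points show that
$N_v\bar\kappa_v-\kappa_v$ is nef and that $\bar\psi_\eta/l_\eta-\psi_\eta$ is
effective.

Let $x\in P_Z$. Let $t_v$ and $t_\epsilon$ be the sums of $w_jx_j$ over the indices
assigned to $v$ and to $\epsilon$, so that $\sum t_v+\sum t_\epsilon\le Mu$. Put
\[
k_v=N_v^2\Bigl(1+\frac{2t_v}{u_v}\Bigr),\qquad y_\eta=2N_{\eta'}t_\epsilon,
\]
where $\epsilon=\{\eta,\eta'\}$. Note that $k_v\ge1$, with equality for unmoved $v$.
By Lemma~\ref{weights}, the nef class
$\sum k_v\bar\kappa_v+\sum y_\eta\bar\psi_\eta$ exceeds the nef class $L_x$ by a
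pseudo-effective class. So \eqref{M1} and homogeneity give
\[
\int_Z\exp L_x\le V(Z)\prod_{v\text{ moved}}k_v^{3h_v-3+n_v+r_v}\cdot
\exp\Bigl(\pi\sum_\eta\sqrt{y_\eta}\Bigr).
\]
By \eqref{sizes} and the concavity of the logarithm, the product over $v$ is at most
$e^{O(u)}(1+2M)^{O(u)}$. By \eqref{sizes} and the Cauchy--Schwarz inequality,
\[
\sum_\eta\sqrt{y_\eta}\le\Bigl(\sum_vn_vN_v\Bigr)^{1/2}(4Mu)^{1/2}=O(\sqrt M\,u).
\]
Finally, Lemma~\ref{weights} and $u^c/c!\le e^u$ show that $P_Z$ has volume
\[
\frac{(Mu)^c}{c!\prod w_j}\le M^{O(u)}e^{O(u)} .
\]
Multiplying these three bounds proves the lemma.
\end{proof}

\begin{lemma}\label{allsectors}
For $1\le u\le2g-2$ we have
\[
\sum_{u(Z)=u}V(Z)\le e^{O(u)}\,u^{3u/4}\,g^{-u}\,V_g .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.}
Let $p$ and $q$ be the numbers of moved and unmoved vertices. For a moved vertex
$v$, let $n_v'\le n_v$ be the number of its half-edges that are joined to unmoved
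vertices.

Label a general pair $(C,\sigma)$ by ordering the moved vertices, the unmoved
vertices, and the half-edges and the further branch points at each vertex. There are
$p!\,q!\prod n_v!\,r_v!$ labelings.

Fix $p$, $q$ and all the numbers $u_v,N_v,h_v,n_v,r_v,n_v'$. We bound the degree of
the stack of labeled pairs with these invariants, all sectors taken together, over
$\prod\mathcal M_{h_v,n_v+r_v}$. Given the pointed quotient curves, a pair is
determined by three choices.
\begin{itemize}
\item A $\Z/N_v$-cover of each quotient. There are at most
$\prod N_v^{2h_v+n_v+r_v}\le e^{O(u)}$ choices, by \eqref{sizes}.
\item The involution $\eta\mapsto\eta'$. Each of the $\sum n_v'$ half-edges at
unmoved vertices has at most $3u$ possible partners. The remaining
$k=\sum(n_v-n_v')\le3u$ half-edges admit at most $2^kk^{k/2}$ involutions. This
gives at most $e^{O(u)}\prod_{v\text{ moved}}u^{(n_v+n_v')/2}$ choices.
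\item An equivariant gluing along each edge. There are at most
$\prod_\eta N_\eta\le e^{O(u)}$ choices.
\end{itemize}

For a moved vertex, \eqref{M4} and \eqref{sizes} give
\[
\frac{V_{h_v,n_v+r_v}}{n_v!\,r_v!}\le
e^{O(u_v)}\frac{(2h_v+n_v+r_v)!}{n_v!\,r_v!}\le e^{O(u_v)}u^{2h_v}.
\]
Also $1/p!\le e^uu^{-p}$. So the chosen invariants contribute at most
\begin{equation}\label{contribution}
e^{O(u)}\prod_{v\text{ moved}}u^{\xi_v}\prod_{v\text{ unmoved}}V_{h_v,n_v},
\qquad\xi_v=2h_v-1+\frac{n_v+n_v'}2,
\end{equation}
to the sum in the lemma.

\smallskip\noindent\textbf{Step 2.}
We claim that $\xi_v\le\frac34u_v$. Since $N_v\ge2$, \eqref{RH} gives
\[
\xi_v\le\lfloor u_v/2\rfloor+1-\frac{n_v-n_v'}2 .
\]
This proves the claim if $u_v\ge3$ or if $n_v>n_v'$.

In the remaining case $u_v\le2$ and $n_v=n_v'$. Then $n_v\ge1$, as $u_v<2g-2$, and
$\sigma$ fixes every marked point of $C_v$. So $C_v$ is connected. It is not
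rational, because a non-trivial automorphism of $\mathbb P^1$ cannot fix three
points. Hence $C_v$ has genus $1$, $h_v=0$ and $n_v=u_v$. Thus
$\xi_v=u_v-1\le\frac34u_v$.

\smallskip\noindent\textbf{Step 3.}
It remains to sum \eqref{contribution} over the invariants. For the moved vertices,
the $u_v$ form a composition of $u$ and the other five numbers are $O(u_v)$. This
leaves $e^{O(u)}$ possibilities.

For the unmoved vertices we have $n_v\ge1$ and $\sum n_v\le3u$. So there are
$e^{O(u)}$ possibilities for $q$ and the $n_v$. The genera are then determined by
the positive integers $u_v=2h_v-2+n_v$, whose sum is $2g-2-u$. From
$i!\,j!\le(i+j)!$ and the convergence of $\sum i^{-3/2}$ we get
\[
\sum_{i+j=k,\ i,j\ge1}\mathsf B_i\mathsf B_j=O(\mathsf B_k).
\]
By this estimate, \eqref{M4} and $q\le3u$, the sum of the last product in
\eqref{contribution} is at most $e^{O(u)}\mathsf B_{2g-2-u}$.

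Finally, $k!/(k-u)!\ge(k/e)^u$ for $0\le u\le k$. With \eqref{M3}, this gives
$\mathsf B_{2g-2-u}\le e^{O(u)}g^{-u}V_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{auxiliary}]
By Lemmas~\ref{onesector} and \ref{allsectors} and $u<2g$, there is an absolute
constant $c_2>0$ such that
\[
\sum_ZI_Z\le V_g\sum_{u\ge1}\bigl(e^{c_2\sqrt M}g^{-1/4}\bigr)^u .
\]
Take $c_1=(8c_2)^{-2}$. The ratio of the geometric series is then at most
$g^{-1/8}$, so $\sum I_Z<V_g/4$ for large $g$. Since
$h^0(Y,m\kappa)\sim(\deg\pi)V_gm^{3g-3}$, Lemma~\ref{conditions} gives
\[
\dim W_m>\tfrac34\,h^0(Y,m\kappa)
\]
for large divisible $m$.

The class $\kappa-\frac1{11}\delta=\frac{12}{11}(11\lambda-\delta)$ is nef
\cite{CoHa}. Put $n=3g-3$. The Khovanskii--Teissier inequality gives
\[
\frac{(\kappa-\frac1{11}\delta)^n}{\kappa^n}\le
\Bigl(1-\frac{\delta\cdot\kappa^{n-1}}{11\,\kappa^n}\Bigr)^n\le
\exp\Bigl(-\frac{V_{g-1,2}}{22\,V_g}\Bigr).
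\]
In the last step we kept only $\delta_0$, over which $\Mb_{g-1,2}$ has degree $2$.
By \eqref{M3} the right side tends to $e^{-\pi^2/11}<\frac12$. So, for large $g$ and
$m$, not every element of $W_m$ vanishes on $\frac m{11}\pi^*\delta$.

Hence there is a component $\Gamma$ of $\pi^*\delta$ along which a general
$\phi\in W_m$ has order less than $\frac m{11}\ord_\Gamma\pi^*\delta$. As $W_m$ is
$G$-invariant, the same holds for all translates of a general $\phi$.

The product $\Phi=\prod_{\gamma\in G}\gamma^*\phi$ descends to a section of
$m|G|\kappa$ on $\Mb_g$. It lies in $\mathcal I_{Z,m}^{|G|}$ for every $Z$, because
$\pi$ is faithfully flat. The divisor $E=\operatorname{div}(\Phi)/(m|G|)$ has the
required properties.
\end{proof}

\section{Slope equality of fibered surfaces}\label{sec:slope}

\subsection{Divisors of arbitrary slope}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $E$ and $M$ as in Theorem~\ref{auxiliary}, with $g$ so large that $M\ge30$.
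Write $E=A_g+\sum\alpha_i\delta_i$, where $A_g$ contains no boundary divisor. Then
\[
A_g\sim_\Q12\lambda-\sum_i(1+\alpha_i)\delta_i,\qquad\alpha_i\ge0,\quad\min_i\alpha_i<1 .
\]
The function $x\mapsto\min_i(xb_i+1+\alpha_i)$ is increasing, unbounded and
piecewise linear with rational coefficients. Its value at $0$ is less than $2$. So
it takes the value $b':=M/15$ at some rational $x>0$.

Put $D'=xD+A_g$, which is a multiple of $D+x^{-1}A_g$. Its least boundary
coefficient is $b'$. Since $xb\le b'$,
\[
s_{D'}=\frac{xa+12}{b'}\le s_D+\frac{180}{M}.
\]
This is the required bound on the slope.

Let $F$ be a $D'$-general germ. If it is semistable, then $H_{D'}(F)\ge0$.
Otherwise take $Z$ as in Lemma~\ref{germsector}~(2), and put $u=u(Z)$. We have
$D'^++b'\delta\ge E$. Hence Lemma~\ref{germsector} gives
\[
\nu_F(D'^+)\ge\nu_Z(D'^+)\ge Mu-3b'u=12b'u .
\]
On the other hand, $c_2(F)\le12\chi_F\le12u$. By \eqref{Hformula},
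\[
H_{D'}(F)\ge12u+s_{D'}\chi_F-c_2(F)\ge s_{D'}\chi_F>0 .
\]
The slope equality follows from \eqref{slopeeq}.
\end{proof}

\subsection{The slope of general fibered surfaces}
For a proper closed subset $W\subset\mathcal M_g$, consider the infimum of
$K_f^2/\chi_f$ over all relatively minimal fibered surfaces with $\chi_f>0$ and
general fiber outside $W$. Let $\ell_g$ be the supremum of these infima over all
$W$.

\begin{corollary}\label{general}
We have $\ell_g\le12-s_g$, with equality if $s_g\ge11/2$. For $g\ge g_0$,
\[
12-s_g-\frac{c_0}{(\log g)^2}\le\ell_g\le12-s_g .
\]
\end{corollary}

\begin{proof}
The lower bounds follow from Theorems~\ref{main} and \ref{given}, applied to
divisors whose slopes tend to $s_g$.

Let $0<s<s_g$. Then $s\lambda-\delta$ is not pseudo-effective. By \cite{BDPP} it has
negative degree on a family of curves covering the moduli space. A general member is
not contained in the union of $W$ and the boundary. After a finite base change it
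gives a semistable fibered surface with $s\chi_f<12\chi_f-K_f^2$. Hence
$\ell_g\le12-s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{twelve}]
For (1), apply Theorem~\ref{main} to a divisor of slope $O((\log g)^{-2})$, which
exists by \cite[Theorem~1.1]{BaGr}. Part (2) follows from $\ell_g\le12-s_g$ and the
lower bound for $s_g$ in the same theorem.
\end{proof}

\subsection{Examples and questions}

\begin{corollary}\label{anyD}
Let $g\ge3$ and let $D$ be any divisor of finite slope. Every relatively minimal
$D$-general fibered surface satisfies
\[
K_f^2\ge\min\Bigl\{12-s_D,\frac{13}2\Bigr\}\chi_f .
\]
\end{corollary}

\begin{proof}
If $s_D\ge11/2$, use Theorem~\ref{given}. Otherwise, recall that $\lambda$ is
semiample. Add to $D$ a suitable rational multiple of a general member of
$|n\lambda|$. This raises the slope to $11/2$, and $f$ is general for the new
divisor.
\end{proof}

For even $g$, the Gieseker--Petri divisor $GP$ has slope
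$6+\frac{2(7g+2)}{g(g+2)}$ \cite{EiHa}. Theorem~\ref{given} gives the following
analogue of Konno's theorem, which is conditional in \cite{Eno} for $g\ge8$.

\begin{corollary}
Every relatively minimal $GP$-general fibered surface of even genus $g\ge4$
satisfies
\[
K_f^2=\frac{2(3g+2)(g-1)}{g(g+2)}\chi_f+\sum_{p\in B}H_{GP}(f^{-1}(p)),
\]
and every term of the sum is non-negative.
\end{corollary}

Our results leave the following open.

\begin{question}
Is there a divisor $D$ with $H_D(F)<0$ for some $D$-general germ $F$? Does
$(12-\ell_g)/s_g$ tend to $1$ as $g\to\infty$?
\end{question}

\begin{thebibliography}{BDPP}

\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths,
\emph{Geometry of algebraic curves, II}, Springer, 2011.

\bibitem[Art]{Art} M.~Artin, On the solutions of analytic equations,
Invent. Math. \textbf{5} (1968).

\bibitem[AK]{AsKo} T.~Ashikaga and K.~Konno, Global and local properties of pencils
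of algebraic curves, Adv. Stud. Pure Math. \textbf{36} (2002).

\bibitem[BG]{BaGr} B.~Bakker and S.~Grushevsky, The asymptotic slopes of
$\overline{\mathcal M}_g$ and $\overline{\mathcal A}_g$, arXiv:2612.02343.

\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell, The
pseudo-effective cone of a compact K\"ahler manifold and varieties of negative
Kodaira dimension, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[CFM]{CFM} D.~Chen, G.~Farkas and I.~Morrison, Effective divisors on moduli
spaces of curves and abelian varieties, Clay Math. Proc. \textbf{18} (2013).

\bibitem[CH]{CoHa} M.~Cornalba and J.~Harris, Divisor classes associated to families
of stable varieties, with applications to the moduli space of curves, Ann. Sci.
\'Ecole Norm. Sup. \textbf{21} (1988).

\bibitem[EH]{EiHa} D.~Eisenbud and J.~Harris, The Kodaira dimension of the moduli
space of curves of genus $\ge23$, Invent. Math. \textbf{90} (1987).

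\bibitem[Eno]{Eno} M.~Enokizono, Slope inequality of fibered surfaces, Morsification
conjecture and moduli of curves, arXiv:2307.04311.

\bibitem[Far]{Far} G.~Farkas, The covering genus of the moduli space of curves,
arXiv:2612.11623.

\bibitem[HM]{HaMu} J.~Harris and D.~Mumford, On the Kodaira dimension of the moduli
space of curves, Invent. Math. \textbf{67} (1982).

\bibitem[Hor]{Hor} E.~Horikawa, On algebraic surfaces with pencils of curves of
genus $2$, in \emph{Complex analysis and algebraic geometry}, Iwanami Shoten, 1977.

\bibitem[Ill]{Ill} L.~Illusie, \emph{Complexe cotangent et d\'eformations I},
Lecture Notes in Math. \textbf{239}, Springer, 1971.

\bibitem[Kon]{Kon} K.~Konno, Clifford index and the slope of fibered surfaces,
J. Algebraic Geom. \textbf{8} (1999).

\bibitem[Lan]{Lan} A.~Langer, Moduli spaces of sheaves in mixed characteristic,
Duke Math. J. \textbf{124} (2004).

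\bibitem[Loo]{Loo} E.~Looijenga, Smooth Deligne--Mumford compactifications by means
of Prym level structures, J. Algebraic Geom. \textbf{3} (1994).

\bibitem[LT]{LuTa} J.~Lu and S.-L.~Tan, Inequalities between the Chern numbers of a
singular fiber in a family of algebraic curves, Trans. Amer. Math. Soc.
\textbf{365} (2013).

\bibitem[Mi1]{Mir1} M.~Mirzakhani, Weil--Petersson volumes and intersection theory
on the moduli space of curves, J. Amer. Math. Soc. \textbf{20} (2007).

\bibitem[Mi2]{Mir2} M.~Mirzakhani, Growth of Weil--Petersson volumes and random
hyperbolic surfaces of large genus, J. Differential Geom. \textbf{94} (2013).

\bibitem[MZ]{MiZo} M.~Mirzakhani and P.~Zograf, Towards large genus asymptotics of
intersection numbers on moduli spaces of curves, Geom. Funct. Anal. \textbf{25}
(2015).

\bibitem[Pag]{Pag} N.~Pagani, The Chen--Ruan cohomology of moduli of curves of genus
$2$ with marked points, Adv. Math. \textbf{229} (2012).

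\bibitem[Rei]{Rei} M.~Reid, Problems on pencils of small genus, preprint, 1990.

\bibitem[Sch]{Sch} M.~Schlessinger, Functors of Artin rings, Trans. Amer. Math. Soc.
\textbf{130} (1968).

\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Tai]{Tai} Y.-S.~Tai, On the Kodaira dimension of the moduli space of
abelian varieties, Invent. Math. \textbf{68} (1982).

\bibitem[Tak]{Tak} S.~Takamura, Towards the classification of atoms of
degenerations, I, J. Math. Soc. Japan \textbf{56} (2004).

\bibitem[Tan]{Tan} S.-L.~Tan, On the invariants of base changes of pencils of
curves, II, Math. Z. \textbf{222} (1996).

\end{thebibliography}
\end{document}
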